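# Ultrametric Violation Distance: A 2k-Point Kernel, a Size Lower Bound, and Faster FPT Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultrametric Violation Distance asks whether the distances between $n$ points can be turned into an ultrametric by changing at most $k$ of them. In the constrained version, each final distance must also lie in a given interval. Fomin, Golovach, and More gave a kernel with $O(k^2)$ points and a $9^k n^{O(1)}$-time algorithm for the constrained version. Bandyapadhyay et al. then obtained a kernel with $6k$ points for the unconstrained version.

We show that both versions have kernels with at most $2k$ points and $O(k^2\log k)$ bits. This matches the best known number of vertices for the special case Cluster Editing. For the constrained version, we rule out kernels with $O(k^{1-\varepsilon})$ points or $O(k^{2-\varepsilon})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We also solve this version deterministically in time $O(1.5^k)+n^{O(1)}$, and we show that subexponential algorithms for 3-SAT transfer to it.

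## 1 Introduction

A hierarchical clustering of a set $X$ records, for every two points, the height at which they first share a cluster. The functions that arise in this way are the *ultrametrics*: symmetric nonnegative functions $\sigma$ such that
$$\sigma(x,z)\le\max\{\sigma(x,y),\sigma(y,z)\}\qquad\text{for all distinct }x,y,z\in X.$$
Measured distances rarely satisfy this inequality, so one looks for an ultrametric close to the data. Cohen-Addad, Fan, Lee, and de Mesmay [8] proposed to minimize the number of changed distances. The resulting problem is Ultrametric Violation Distance (UVD).

Fomin, Golovach, and More [13] studied UVD parameterized by the number $k$ of changes. For a generalization with lower and upper thresholds, they obtained a kernel with $3k^2+2k$ points and $O(k^4\log k)$ bits, and an algorithm running in time $O(9^kk|X|^2)$. They asked for a linear number of points and for a smaller base. Bandyapadhyay et al. [3] gave a kernel with $6k$ points for UVD.

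When the distances take two values, UVD is Cluster Editing. That problem has kernels with $2k$ vertices [6, 7] and a $1.62^kn^{O(1)}$-time branching algorithm [4]. This raises two questions.

> **Question 1 (Kernelization).** Does the bound $2k$ hold with arbitrarily many distance values and arbitrary thresholds? What is the best exponent in the size of a kernel?

> **Question 2 (Running time).** Can the general problem be solved as fast as Cluster Editing?

### 1.1 Our results

We work with the constrained problem of [13].

> **Constrained Ultrametric Violation Distance (CUVD)**, parameterized by $k$
>
> *Input:* A set $X$ of $n$ points, functions $d,\tau_\ell,\tau_u\colon\binom X2\to\mathbb R_{\ge0}$, and an integer $k\ge0$.
>
> *Task:* Decide whether some ultrametric $\sigma$ on $X$ with $\tau_\ell\le\sigma\le\tau_u$ differs from $d$ on at most $k$ pairs.

UVD is the case $\tau_\ell=0$, $\tau_u=\max d$. Our main result is the following.

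**Theorem 1.** *CUVD and UVD admit kernels with at most $2k$ points and $O(k^2\log k)$ bits. That is, in polynomial time one can either decide an instance or compute an equivalent instance of the same problem that meets these bounds and has parameter at most $k$.*

For CUVD, both exponents are optimal under the usual assumption.

**Theorem 2.** *Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, CUVD has no polynomial compression of size $O(k^{2-\varepsilon})$, even when all distances and thresholds lie in $\{1,2\}$. In particular, it has no kernel with $O(k^{1-\varepsilon})$ points.*

The kernel is the starting point for two algorithms.

**Theorem 3.** *CUVD can be solved deterministically in time $5^{k/4+o(k)}+n^{O(1)}$, and hence in time $O(1.5^k)+n^{O(1)}$.*

Unlike the algorithm of [13], ours uses exponential space, and its polynomial term is larger.

Two recent preprints [2, 17] announce subexponential algorithms for 3-SAT, contrary to the Exponential Time Hypothesis. Firbas and Sorge [12] transferred such algorithms to Cluster Editing. We extend the transfer to CUVD.

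**Theorem 4.** *Suppose that 3-SAT with $m$ clauses can be decided in time $T(m)\ge1$, where $T$ is nondecreasing. Then, for every integer $s$ with $2\le s\le\sqrt k$, CUVD can be solved in time*
$$2^{O((k\log s)/s)}\cdot T\big(s^{O(1)}k\big)+n^{O(1)}.$$
*In particular, if $T(m)=2^{O(m/\sqrt{\log m})}$, then CUVD can be solved in time $2^{O(k/\log^ck)}+n^{O(1)}$ for a constant $c>0$.*

This bound on $T$ is the one announced in [2], in the form quoted in [12]. None of our proofs depends on [2] or [17].

### 1.2 Overview of our methods

**The kernel.** A point can be deleted if some optimal solution keeps all its distances. We certify this for a set of points at once, by packing edge-disjoint bad triangles that pay for every change these points force.

The constant 2 comes from one observation: a point can serve in many triangles of the packing, provided the edges opposite to it are vertex-disjoint. Hall's condition is therefore needed only inside each connected component of the graph of forced changes. This leads to the potential $\phi(F)=2|F|-|V(F)|$. If a solution changes the edge set $F$ and $n>2|F|$, then more than $\phi(F)$ points are untouched, and this suffices for a certificate to exist. To find one without knowing $F$, we grow part of a solution to a relaxed hitting problem, using minimum cuts.

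**The lower bound.** Thresholds can forbid changes without adding to the budget. We use them to store the adjacency matrix of a dense graph.

**The algorithms.** Large clusters, and clusters containing a point with many changes, can be guessed in subexponential time. What remains at a node of the hierarchy is to partition a graph of small degree into small dense sets. This task has a short encoding in 3-SAT. The graph also has an ordering whose cuts have at most $k/2+o(k)$ edges, and density limits a dynamic program to $\sqrt5$ states per cut edge.

### 1.3 Related work

**Kernels.** The closest results are [13] and [3]. The latter also gives a kernel with $7k$ points for an interval version of the corresponding problem for general metrics. Splitting an instance into layers around a point underlies the pivot algorithms of [1, 8] and the irrelevant-vertex rule of [13]; Lemma 8 is a version of this idea.

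Matching edges to vertices that complete them to bad triangles is used in [3], in conflict packing [18], and in fat-head crowns for triangle packing and covering [16, 19]. Our fans correspond to the vertex-splitting rule of Sheng and Xiao [19]. The new ingredients are the componentwise count with $\phi$ and the search procedure of Lemma 12. In the lower bound, the arrangement of instances in a table follows Dell and Marx [9].

**Cluster Editing.** Dynamic programming over cuts was used by Fomin et al. [14] when the number of clusters is small. Guessing the few expensive clusters and encoding the rest as a formula is the approach of Firbas and Sorge [12]. Their formulas have $2^{O(s^2\log s)}k$ clauses, where Theorem 4 needs $s^{O(1)}k$.

## 2 Preliminaries on ultrametrics

We call points *vertices*, pairs of points *edges*, and triples *triangles*. For an edge set $A$, let $V(A)$ be the set of its endpoints. The *components* of $A$ are the edge sets of the connected components of the graph $(V(A),A)$.

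A nonnegative function on the edges is an ultrametric exactly when its maximum on each triangle is attained at least twice. We allow the value zero. In CUVD, positivity can be imposed through the lower thresholds. Two facts are immediate.

- Applying a nondecreasing nonnegative function to the values of an ultrametric gives an ultrametric.
- *Gluing.* Take ultrametrics on disjoint sets, with all values at most $t$, and give the value $t$ to all edges between the sets. The result is an ultrametric.

A *repair of* $Y\subseteq X$ is an ultrametric $\sigma$ on $Y$ that respects the thresholds. By a *repair* we mean a repair of $X$. Let $F(\sigma)$ be the set of *modified* edges, those with $\sigma(e)\ne d(e)$. The *cost* of $\sigma$ is $|F(\sigma)|$, and vertices outside $V(F(\sigma))$ are *untouched*. We write $\mathrm{opt}$ for the minimum cost of a repair, or $\infty$ if there is none.

**Proposition 5** ([11]; see also [13]). *Given an edge set $A$, one can decide in polynomial time whether some repair $\sigma$ has $F(\sigma)\subseteq A$.*

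Let $\Lambda(Y)$ be the set of all distances and thresholds of edges inside $Y$. The next lemma is also essentially in [13].

**Lemma 6.** *Rounding the values of a repair of $Y$ down to $\Lambda(Y)$ gives a repair of $Y$ of no greater cost. Consequently, an order-preserving relabeling of $\Lambda(X)$ does not change $\mathrm{opt}$.*

*Proof.* Each value is at least its lower threshold, so the rounding is defined and respects both thresholds. It is nondecreasing and fixes all values of $d$ on $Y$. Hence $\mathrm{opt}$ is attained with values in $\Lambda(X)$, and it depends only on their order. ∎

## 3 A kernel with 2k points

### 3.1 Pivots and crowns

A triangle is *bad* if the restriction of $d$ to it is not a repair of it. (This differs from the notion in [13].) Every repair modifies an edge of every bad triangle.

If $xyz$ is bad, we call $z$ a *witness* of $xy$. Let $H(z)$ be the set of edges witnessed by $z$, and let $H(I)=\bigcup_{z\in I}H(z)$. A vertex set $I$ is *independent* if $I\cap V(H(I))=\emptyset$. A *pivot* is a vertex that is untouched by at least one repair, of any cost. Pivots can be recognized by Proposition 5.

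**Definition 7 (Crown).** A *crown* is a nonempty independent set $I$ of pivots, together with a witness $w(e)\in I$ for each $e\in H(I)$, such that $w(e)\neq w(e')$ whenever distinct edges $e,e'$ share an endpoint.

**Lemma 8.** *Let $z$ be a pivot, let $h(x)=d(zx)$, and let $\sigma$ be a repair. For $x,y\ne z$, define $\sigma^z(zx)=h(x)$ and*
$$\sigma^z(xy)=\begin{cases}\max\{h(x),h(y)\}&\text{if }h(x)\ne h(y),\\ \min\{\sigma(xy),h(x)\}&\text{if }h(x)=h(y).\end{cases}$$
*Then $\sigma^z$ is a repair that leaves $z$ untouched, and $F(\sigma^z)\subseteq F(\sigma)\cup H(z)$.*

*Proof.* Let $\pi$ be a repair that leaves $z$ untouched. Then $\sigma^z=\pi$ on the edges at $z$ and on the edges $xy$ with $h(x)\ne h(y)$. If $h(x)=h(y)$, then $\pi(xy)\le h(x)$, so
$$\min\{\sigma(xy),\pi(xy)\}\le\sigma^z(xy)\le\sigma(xy).$$
Thus $\sigma^z$ respects the thresholds.

Triangles containing $z$ are ultrametric by construction. Consider another triangle $xyv$, with $h(x)\le h(y)\le h(v)$. Its three values are at most $h(v)$.

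- If $h(y)<h(v)$, both edges at $v$ have value $h(v)$.
- If $h(x)<h(y)=h(v)$, both edges at $x$ have value $h(v)$.
- Otherwise, $\sigma^z=\min\{\sigma,h(v)\}$ on the triangle.

In each case the maximum is attained twice.

Finally, let $x,y\neq z$ and $xy\notin F(\sigma)\cup H(z)$. Then $d$ is ultrametric on $xyz$. Hence $d(xy)=\max\{h(x),h(y)\}$ if $h(x)\ne h(y)$, and $\sigma(xy)=d(xy)\le h(x)$ otherwise. In both cases $\sigma^z(xy)=d(xy)$. ∎

**Lemma 9.** *If $I$ is a crown, then some optimal repair leaves all of $I$ untouched.*

*Proof.* Let $\sigma$ be an optimal repair, and let $E_I$ be the set of edges incident with $I$. Apply Lemma 8 for each $z\in I$ in turn. No edge of $H(I)$ meets $I$, so processed vertices stay untouched. The final repair $\sigma'$ therefore satisfies
$$F(\sigma')\subseteq (F(\sigma)\setminus E_I)\cup H(I).$$
The bad triangles $e\cup\{w(e)\}$, for $e\in H(I)$, are edge-disjoint by Definition 7. Their edges lie in $H(I)\cup E_I$. So $F(\sigma)$ has at least $|H(I)|$ edges in this set, and $|F(\sigma')|\le|F(\sigma)|$. ∎

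We need only one reduction rule.

> **Reduction Rule 1.** Let $z$ belong to a crown, and let $h(x)=d(zx)$. For every edge $xy$ not incident with $z$:
> - if $h(x)\ne h(y)$, set both thresholds of $xy$ to $\max\{h(x),h(y)\}$;
> - otherwise, replace $\tau_u(xy)$ by $\min\{\tau_u(xy),h(x)\}$.
>
> Then delete $z$.

**Claim 10.** *Reduction Rule 1 preserves $\mathrm{opt}$, and is therefore sound.*

*Proof.* Since $z$ is a pivot, its distances respect their thresholds, and every new interval is contained in the old one. The added restrictions say exactly that all triangles through $z$ are ultrametric when $z$ keeps its distances. So the new repairs are exactly the restrictions of the old repairs that leave $z$ untouched, and the costs agree. Now apply Lemma 9. ∎

### 3.2 Finding a crown

For an edge set $A$, let $\phi(A)=2|A|-|V(A)|$. This function is nonnegative, and $\phi(A\cup B)\ge\phi(A)+\phi(B)$ for disjoint $A$ and $B$. In particular, it is monotone. If $A$ is connected, then $\phi(A)\ge|A|-1$.

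**Lemma 11.** *Given an independent set $I$ of pivots with $\phi(H(I))<|I|$, one can find a crown in polynomial time.*

*Proof.* The inequality implies $I\ne\emptyset$. For each component $K$ of $H(I)$ separately, try to match the edges of $K$ to distinct witnesses in $I$. If this succeeds for all components, then $I$ is a crown.

Otherwise, Hall's theorem gives a component $K$ and a set $A\subseteq K$ whose set $W$ of witnesses in $I$ satisfies $1\le|W|\le|A|-1$. Deleting $A$ from $H(I)$ isolates at most $|A|+1$ vertices. Indeed, in a rooted spanning tree of $K$, every such vertex other than the root loses the edge to its parent. Since $H(I\setminus W)\subseteq H(I)\setminus A$, we get
$$\phi(H(I\setminus W))\le\phi(H(I))-(|A|-1)<|I|-|W|.$$
So the smaller set $I\setminus W$ satisfies the hypothesis, and we repeat. ∎

**Lemma 12.** *There is a polynomial-time algorithm that either returns a crown or fails, and that returns a crown whenever $n>2\,\mathrm{opt}$.*

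*Proof.* A *cover* is an edge set that contains an edge of every bad triangle and is incident with every vertex that is not a pivot. For every repair $\sigma$, the set $F(\sigma)$ is a cover.

The algorithm grows an edge set $S$, initially empty, and does not change the instance. When $n>2\,\mathrm{opt}$, it maintains the invariant that *$S$ is contained in a cover with fewer than $n/2$ edges*. Let
$$I_S=\{z\notin V(S): z\text{ is a pivot and }H(z)\subseteq S\}.$$
This set is independent, and $\phi(H(I_S))\le\phi(S)$. If $|I_S|>\phi(S)$, we finish by Lemma 11. Otherwise we enlarge $S$, as follows.

A *fan* is a pair $(z,C)$, where $z\notin V(S)$ is a pivot and $C$ is a component of $H(z)\setminus S$. We call $z$ the *apex*, $C$ the *rim*, and the edges $zv$ with $v\in V(C)$ the *spokes*. No spoke lies in $S$. Because a rim is a whole component,
$$\text{if $zv$ is a spoke of $(z,C)$ and $zvy$ is bad, then }vy\in C\cup S.\tag{1}$$
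Two fans *conflict* if a spoke of one lies in the rim of the other. We use two consequences of (1).

**(a)** *If two fans conflict, each has a spoke in the rim of the other.* Suppose that the spoke $zv$ of $(z,C)$ lies in the rim of $(y,C')$. Then $zvy$ is bad, and $yv$ is a spoke of $(y,C')$. Hence $yv\notin S$, and $yv\in C$ by (1).

**(b)** *An edge is a spoke of at most two fans. If two fans share a spoke, each has a further spoke in the rim of the other.* Fans with the same apex have vertex-disjoint rims. So two fans sharing the spoke $zv$ have the form $(z,C)$ and $(v,C')$. Take an edge $vy\in C$. Then $zy$ is a further spoke of $(z,C)$, and $zy\in C'$ by (1) applied to $(v,C')$.

For a set $J$ of fans, let $R(J)$ be the union of their rims. Call $J$ *useful* if it is nonempty, no two of its fans conflict, and $|R(J)|\le|J|$.

**Claim 13.** *If the invariant holds and $|I_S|\le\phi(S)$, then a useful set exists.*

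*Proof.* Let $F\supseteq S$ be a cover with $2|F|<n$, and let $Z=X\setminus V(F)$. Every $z\in Z$ is a pivot with $H(z)\subseteq F$. Summing over the components $K$ of $F\setminus S$, we have
$$|Z|>\phi(F)\ge\phi(S)+\sum_K\phi(K)\ge|I_S|+\sum_K(|K|-1).$$
Each $z\in Z\setminus I_S$ is the apex of some fan; choose one. Its rim is a connected subset of $F\setminus S$, so it lies in one component $K$. By the inequality, some $K$ contains the rims of at least $|K|$ chosen fans. These fans do not conflict, since their rims lie in $F$ and their spokes do not. ◁

**Claim 14.** *If a useful set exists, one can be found in polynomial time.*

*Proof.* For any set $J$ of fans, let $J_0$ consist of the fans of $J$ that conflict with no fan of $J$. We first show that
$$|R(J_0)|-|J_0|\le|R(J)|-|J|.\tag{2}$$
Let $Q$ be the set of edges of $R(J)$ that are spokes of fans in $J$. Then $R(J_0)\subseteq R(J)\setminus Q$. Let each edge of $Q$ divide one unit equally among the one or two fans of $J$ that have it as a spoke. By (a), every fan in $J\setminus J_0$ has a spoke in $Q$. If it shares this spoke with another fan of $J$, then by (b) it has a second spoke in $Q$. So it receives at least one unit. Thus $|Q|\ge|J\setminus J_0|$, which proves (2).

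Now, for every fan $j$, discard the fans that conflict with $j$. Minimize $|R(J)|-|J|$ over the sets $J\ni j$ of remaining fans. This is a minimum cut problem in the following network:

- the source is joined to $j$ with capacity $\infty$, and to each other fan with capacity 1;
- each fan is joined to its rim edges with capacity $\infty$;
- each rim edge is joined to the sink with capacity 1.

If $j$ belongs to a useful set, the minimum is at most zero. Whenever the minimum is at most zero, a minimizer $J$ has $j\in J_0$, and $J_0$ is useful by (2). ◁

**Claim 15.** *Given a useful set, one can strictly enlarge $S$ in polynomial time while preserving the invariant.*

*Proof.* Let $J$ be useful. Try to match the edges of $R(J)$ to distinct fans of $J$ whose rims contain them. If this fails, some $A\subseteq R(J)$ meets the rims of fewer than $|A|$ fans of $J$. Deleting these fans leaves a smaller set $J'$ with $|R(J')|\le|R(J)|-|A|<|J'|$, which is again useful. So we may assume that the matching exists. We add $R(J)$ to $S$.

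To check the invariant, let $F$ be a cover containing the old set $S$. Let $P$ be the set of spokes of fans in $J$, and put
$$F'=(F\setminus P)\cup R(J).$$
Then $F'\supseteq S\cup R(J)$. By (1), a bad triangle with an edge in $P$ has an edge in $S\cup R(J)$. An endpoint of an edge of $P$ that is not a pivot lies in $V(R(J))$. Hence $F'$ is a cover.

Each edge of $R(J)$ forms a bad triangle with the apex of its matched fan. There are no conflicts in $J$, so $P\cap R(J)=\emptyset$ and, by (b), different fans of $J$ have no common spoke. These $|R(J)|$ triangles are therefore edge-disjoint. Thus $F$ has at least $|R(J)|$ edges in $P\cup R(J)$, and $|F'|\le|F|$. ◁

The algorithm fails if it needs a useful set and finds none. By Claims 13–15, this does not happen when $n>2\,\mathrm{opt}$. Since $S$ grows at most $\binom n2$ times, the running time is polynomial. ∎

### 3.3 Proof of Theorem 1

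**The constrained problem.** While $n>2k$, run the algorithm of Lemma 12. If it fails, then $\mathrm{opt}\ge n/2>k$, and we answer no. Otherwise apply Reduction Rule 1. We end with at most $2k$ vertices. By Lemma 6, we may replace the $O(k^2)$ distances and thresholds by their ranks. This gives $O(k^2\log k)$ bits.

**The unconstrained problem.** Here we must also remove the thresholds that the rule creates. A *piece* $(Y,h)$ is the instance on $Y$ with distances $d$ and with thresholds $0$ and $h$ on every edge. We maintain disjoint pieces and a budget $k'\le k$ such that the input is a yes-instance exactly when the optima of the pieces sum to at most $k'$. We start with $(X,\max d)$ and $k'=k$. We answer no if $k'$ becomes negative.

While the pieces have more than $2k'$ vertices in total, run Lemma 12 on each of them. If all runs fail, the optima sum to more than $k'$, and we answer no. Otherwise, let $z$ lie in a crown of a piece $(Y,h)$. Consider the nonempty layers
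$$Y_\lambda=\{x\in Y\setminus\{z\}:d(zx)=\lambda\}.$$
Here $\lambda\le h$, because $z$ is a pivot. A repair that leaves $z$ untouched has value $\max\{\lambda,\mu\}$ between distinct layers $Y_\lambda$ and $Y_\mu$, and it restricts to a repair of each piece $(Y_\lambda,\lambda)$. Conversely, any choice of repairs of these pieces extends in this way: glue them and $\{z\}$ with value $h$, and apply Lemma 8. By Lemma 9, we may therefore replace $(Y,h)$ by the pieces $(Y_\lambda,\lambda)$. We decrease $k'$ by the number of modified edges between layers. Each such step removes a vertex.

Now the pieces $(Y_i,h_i)$ have at most $2k'$ vertices in total. If no piece is left, we answer yes. Otherwise let $h=\max_i h_i$, and add $h-h_i$ to all distances and upper thresholds in $Y_i$. This preserves the optimum of the piece, as the maps $a\mapsto a+h-h_i$ and $a\mapsto\max\{0,a-h+h_i\}$ show.

Call an edge inside a piece *long* if its distance exceeds $h$. Every long edge must be modified. If there are at least $k'-1$ long edges, then only polynomially many sets of at most $k'$ edges contain them all, and we decide the instance by Proposition 5.

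Otherwise, add one-vertex pieces until there are exactly $2k'$ vertices. Give distance $h$ to all edges between pieces, and output this UVD instance with budget $k'$.

Repairs of the pieces glue to a solution of the output at no extra cost. Conversely, let $\sigma$ be an ultrametric on the output with cost at most $k'$. The edges on which $\sigma$ is largest form a spanning complete multipartite graph, so there are at least $2k'-1$ of them. If their value exceeded $h$, at least $(2k'-1)-(k'-2)>k'$ of them would be modified. Hence $\sigma\le h$, and $\sigma$ restricts to repairs of the pieces. The bound on the size again follows from Lemma 6. ∎

## 4 A lower bound on the kernel size

We use the following case of the cross-composition framework.

**Proposition 16** ([5], building on [10]). *Let $L$ be NP-hard and let $Q$ be a parameterized problem. Suppose that a polynomial-time algorithm takes $t$ instances of $L$ of size at most $r$, all equivalent under a polynomial equivalence relation, and outputs an instance of $Q$ with parameter $O(\sqrt t\cdot r^{O(1)})$. Suppose also that the output is a yes-instance exactly when some input is. Then, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, $Q$ has no polynomial compression of size $O(k^{2-\varepsilon})$ for any $\varepsilon>0$.*

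In Multicolored Clique, the vertices of a graph are partitioned into nonempty classes $V_1,\dots,V_\kappa$. The task is to find a clique with one vertex from each class.

**Lemma 17.** *Multicolored Clique with $N$ vertices and $\kappa\ge2$ classes reduces in polynomial time to CUVD with $k\le\kappa^2N$ and all distances and thresholds in $\{1,2\}$.*

*Proof.* Let $p=\kappa-1$. For every $v\in V_a$, create a set $K_v=\{x_{v,b}:b\ne a\}$ of $p$ points. For every pair $\{a,b\}$ of classes, create a *hub* $D_{ab}$ of $\kappa$ points. For $v\in V_a$, the hub of $x_{v,b}$ is $D_{ab}$. Distances and thresholds are as follows.

| Edge | $d$ | $[\tau_\ell,\tau_u]$ |
|---|---|---|
| inside a hub | 1 | $[1,1]$ |
| inside a set $K_v$, or between $x_{v,b}$ and its hub | 1 | $[1,2]$ |
| $x_{v,b}x_{w,a}$, where $v\in V_a$ and $w\in V_b$ are adjacent | 2 | $[1,2]$ |
| any other edge | 2 | $[2,2]$ |

Set $k=\kappa Np-(\kappa+1)\binom\kappa2$.

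By Lemma 6, it suffices to consider repairs with values 1 and 2. Such a repair is a partition into clusters, with value 1 inside clusters. Each hub $D_{ab}$ lies in one cluster. The thresholds allow at most two further points in that cluster, and their hub must be $D_{ab}$. If there are two, they come from adjacent vertices of $V_a$ and $V_b$. Call these further points *captured*.

Let $j_v$ be the number of captured points in $K_v$, and let $j=\sum_vj_v\le2\binom\kappa2$. We count three disjoint kinds of modified edges.

- Each of the $Np-j$ uncaptured points of the sets $K_v$ has $\kappa$ modified edges to its hub.
- A captured point is separated from the rest of its set $K_v$. So $K_v$ contains at least $j_v(p-j_v)+\binom{j_v}2=\frac12j_v(p-1)+\frac12j_v(p-j_v)$ modified edges.
- At least $j-\binom\kappa2$ hubs capture two points, and the edge between these two is modified.

The cost is therefore at least
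$$\kappa Np-\frac{\kappa j}2-\binom\kappa2+\frac12\sum_vj_v(p-j_v)\ \ge\ k.$$
If the cost is $k$, then every hub captures two points, and every $j_v$ is $0$ or $p$. Hence each class has exactly one vertex with $j_v=p$, and these vertices form a clique.

Conversely, take a multicolored clique. Put the points of its vertices into the clusters of their hubs, and make every other $K_v$ a cluster. This is a repair, and all the estimates above hold with equality. ∎

**Proof of Theorem 2.** We compose instances of the NP-hard problem Balanced Biclique [15, GT24]. It asks whether a bipartite graph contains $K_{c,c}$. We may assume that all instances have two sides of the same size $r$ and the same $c$, with $1\le c\le r$. After duplicating instances, their number is a square $q^2$, and we index them by pairs $(i,j)$.

Take disjoint cliques $A_1,\dots,A_q,B_1,\dots,B_q$ of size $r$, and place instance $(i,j)$ between $A_i$ and $B_j$. Form $2c$ classes: $c$ copies of $\bigcup_iA_i$ and $c$ copies of $\bigcup_jB_j$. Vertices in different classes are adjacent when their originals are distinct and adjacent.

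A multicolored clique corresponds to $c$ vertices of a single $A_i$ completely joined to $c$ vertices of a single $B_j$. So one exists exactly when some input is a yes-instance. Lemma 17, with $\kappa=2c$ and $N=2cqr$, gives $k=O(r^4q)$. Proposition 16 now applies.

Finally, by Lemma 6, a kernel with $O(k^{1-\varepsilon})$ points would give a compression with $O(k^{2-2\varepsilon}\log k)$ bits. ∎

## 5 Faster algorithms for CUVD

By Theorem 1 and Lemma 6, we assume that $n\le2k$ and that $\Lambda(X)=\{1,\dots,L\}$ with $L=O(k^2)$. We consider only repairs with values in this set. Fix an integer $s$ with $2\le s\le\sqrt k$.

### 5.1 Reduction to sparse subproblems

A *$t$-repair* of $Y$ is a repair of $Y$ with values at most $t$. Let $\mathrm{opt}(Y,t)$ be the minimum cost of one. In particular, $\mathrm{opt}(Y,0)$ is $0$ if $|Y|\le1$, and $\infty$ otherwise. The *parts* of a $t$-repair $\sigma$ are the classes of the equivalence relation "$x=y$ or $\sigma(xy)<t$".

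Fix a level $t\ge1$. Let $G_t$ be the graph on $X$ in which $x$ and $y$ are adjacent when $d(xy)\ne t$. For disjoint sets $A$ and $B$, let $e_t(A,B)$ count the edges of $G_t$ between them. Put $\mathrm{cr}_t(A,B)=e_t(A,B)$ if the thresholds allow the value $t$ on all pairs between $A$ and $B$, and $\mathrm{cr}_t(A,B)=\infty$ otherwise. This is the cost of gluing $A$ and $B$ with value $t$.

The *atoms* at level $t$ are the vertex sets of the connected components of the graph $(X,\{e:\tau_u(e)<t\})$. Every repair has values below $t$ inside each atom. A nonempty union $S$ of atoms is *dense* if
$$e_t(A,S\setminus A)>\tfrac12|A|\,|S\setminus A|\qquad\text{for every atom }A\subsetneq S.$$

**Lemma 18.** *Let $S$ be dense. The following hold in $G_t$.*

1. *Any two distinct atoms of $S$ are adjacent or have a common neighbor in $S$.*
2. *Let $S$ be partitioned into unions of atoms $P$ and $Q$. If some atom of $Q$ has no neighbor in $P$, then every atom of $P$ has at least two neighbors in $Q$.*

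*Proof.* Every atom $A\subsetneq S$ has more than $|S\setminus A|/2$ neighbors in $S\setminus A$. For nonadjacent atoms $A$ and $B$, these two neighborhoods lie in $S\setminus(A\cup B)$. Their sizes sum to more than the size of that set, which proves (1).

For (2), let $A\subseteq P$ be an atom, and let the atom $B\subseteq Q$ have no neighbor in $P$. Then $|Q|-|B|>(|P|+|Q|-|B|)/2$, so $|Q|\ge|P|+2$. The number of neighbors of $A$ in $Q$ exceeds
$$\frac{|P|+|Q|-|A|}2-(|P|-|A|)=\frac{|Q|-|P|+|A|}2>1.\qquad∎$$

Call $(R,t)$ *sparse* if $R$ is a union of atoms of size at most $s$ and $G_t[R]$ has maximum degree at most $2s^2$. A $t$-repair of $R$ is *good* if its cost is at most $k$ and its parts are dense sets of size at most $s$. To *solve* a sparse pair means to compute a value $g(R,t)\ge\mathrm{opt}(R,t)$, possibly $\infty$, that is at most the cost of every good $t$-repair of $R$.

**Lemma 19.** *CUVD can be decided by solving $2^{O((k\log s)/s)}$ sparse pairs, with $2^{O((k\log s)/s)}$ additional time.*

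*Proof.* For $Z\subseteq X$, let $B_t(Z)$ consist of $Z$ and all vertices $x$ with $d(zx)<t$ for some $z\in Z$. Let $\mathcal E$ consist of $X$ and all symmetric differences $B_t(Z)\triangle Q$ with $1\le t\le L$, $|Z|\le2k/s$ and $|Q|\le4k/s$. Since $n\le2k$, we have $|\mathcal E|=2^{O((k\log s)/s)}$. This bound absorbs polynomial factors in $k$.

For $Y\in\mathcal E$, put $f(Y,0)=\mathrm{opt}(Y,0)$. Put $f(\emptyset,t)=0$. For nonempty $Y\in\mathcal E$ and $t\ge1$, put
$$f(Y,t)=\min_{A\in\mathcal E,\ A\subsetneq Y}\Big(f(A,t)+\mathrm{cr}_t(A,Y\setminus A)+\min\{f(Y\setminus A,t-1),\,g(Y\setminus A,t)\}\Big).$$
Here $f=\infty$ outside $\mathcal E$, and $g=\infty$ on pairs that are not sparse. The table can be computed within the stated bounds. By gluing, $f(Y,t)\ge\mathrm{opt}(Y,t)$. It remains to show that $f(X,L)\le k$ in a yes-instance.

Among the optimal repairs, choose $\rho$ with the largest sum of values, and let $F=F(\rho)$. A *$t$-cluster* is a class of the relation "$x=y$ or $\rho(xy)\le t$". Let $C$ be a $t$-cluster with $t\ge1$. Its parts are $(t-1)$-clusters, and they are unions of atoms at level $t$.

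*Every part $S$ of $C$ is dense.* For an atom $A\subsetneq S$, raise all values between $A$ and $S\setminus A$ to $t$. This respects the thresholds, by the definition of atoms. The result is ultrametric on $C$ by gluing. It is ultrametric on $X$ because each vertex outside $C$ has one common value, greater than $t$, to all of $C$. By the choice of $\rho$, the cost strictly increases. Each raised pair that is nonadjacent in $G_t$ saves one modification, and each other raised pair costs at most one. So the adjacent pairs form a strict majority.

Call a part *exceptional* if it has more than $s$ vertices, or if it contains a vertex of degree more than $s^2$ in $F$.

*Every union of exceptional parts of $C$, and every single part, belongs to $\mathcal E$.* In each part $S$ of the union with $|S|>s$, choose a vertex $z$ of minimum degree in $F$. Then $S\triangle B_t(\{z\})$ consists of $F$-neighbors of $z$. At most $2k/s$ vertices are chosen, and their degrees sum to at most $2k/s$. There are at most $2k/s^2$ other exceptional parts, with at most $2k/s$ vertices in total. So the union has the required form. A part that is not exceptional has at most $s\le4k/s$ vertices, and we take $Z=\emptyset$. In particular, all clusters belong to $\mathcal E$.

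Let $R$ be the union of the parts of $C$ that are not exceptional. In $G_t[R]$, a vertex has fewer than $s$ neighbors in its own part. Its edges to other parts are modified, so there are at most $s^2$ of them. Thus $(R,t)$ is sparse, and $\rho|_R$ is good.

We now show by induction on $t$ that $f(C,t)$ is at most the cost of $\rho|_C$. The 0-clusters are singletons, so this holds for $t=0$. For $t\ge1$, start from $\emptyset$ and add the exceptional parts one at a time, using the term $f(\cdot,t-1)$ of the recurrence. Then add $R$, if it is nonempty, using the term $g(R,t)$. All intermediate sets lie in $\mathcal E$, and each step pays at most the cost of $\rho$ on the added pairs. Taking $C=X$ and $t=L$ completes the proof. ∎

### 5.2 Dynamic programming along an ordering

In this subsection $s=\lceil\log k\rceil$, and $k$ is sufficiently large. For bounded $k$, the kernel is solved by brute force. Let $(R,t)$ be sparse. All edges counted below are edges of $G_t[R]$.

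For an ordering $A_1,\dots,A_p$ of the atoms of $R$, let $X_i=A_1\cup\dots\cup A_i$. The *width* of the ordering is $\max_ie_t(X_i,R\setminus X_i)$. A *block* is a nonempty union of atoms with at most $s$ vertices. It is incident with at most $\Delta=2s^3$ edges.

**Lemma 20.** *Given a partition of $R$ into blocks with $m\le k+\Delta$ edges between blocks, one can compute an ordering of width at most $k/2+o(k)$ in polynomial time.*

*Proof.* Let $q=\Theta(k^{1/3})$ be a power of two. Give the blocks uniform, 4-wise independent labels from $\{1,\dots,q\}$. Among the edges between blocks, let $c_i$ count those with exactly one end labeled at most $i$. Let $b_i$ count those with an end labeled $i$. Then $\mathbb E[c_i]\le m/2$ and $\mathbb E[b_i]\le2m/q$.

Edges that share no block contribute independently, so each of these $2q$ variables has variance at most $2m\Delta$. By Chebyshev's inequality, with probability at least $1/2$ none exceeds its mean by more than $\sqrt{8qm\Delta}=o(k)$. The standard sample space for 4-wise independence has polynomial size, so we find such a labeling by enumeration.

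Order the blocks by label, keeping the atoms of each block together. A prefix that ends in a block labeled $i$ is left by at most $c_i+b_i+\Delta\le k/2+o(k)$ edges. ∎

**Lemma 21.** *Suppose that we are given an ordering of width $w$, and a weight $\omega(S)\in[0,\infty]$ for each dense block $S\subseteq R$. Then a minimum-weight partition of $R$ into dense blocks can be found in time $5^{w/2}k^{O(s)}$.*

*Proof.* Consider any partition into dense blocks. For a block $S$ of it, let $i(S)$ be the least $i$ such that every atom of $S$ lies in $X_i$ or has a neighbor in $S\cap X_i$. Let $Y_i$ be the union of the blocks with $i(S)\le i$. Then $Y_0=\emptyset$ and $Y_p=R$. A block with $i(S)=i$ contains $A_i$, so $Y_i\setminus Y_{i-1}$ is empty or a single block. Moreover:

- every atom in $Y_i\setminus X_i$ has a neighbor in $X_i\cap Y_i$, by the definition of $i(S)$;
- every atom in $X_i\setminus Y_i$ has at least two edges leaving $X_i$, by Lemma 18(2) with $P=S\cap X_i$ and $Q=S\setminus X_i$, where $S$ is its block.

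Hence $Y_i$ is determined by one choice for each atom $A\subseteq X_i$. Suppose that $A$ has $j$ edges leaving $X_i$. Either $A\subseteq Y_i$, and we say which of these edges end in $Y_i$, or $A$ lies outside $Y_i$, which requires $j\ge2$. The number of choices is $2^j$ for $j\le1$ and $2^j+1$ for $j\ge2$. In both cases it is at most $5^{j/2}$.

So $Y_i$ belongs to a family of at most $5^{w/2}$ sets, which we can list without knowing the partition. Form a directed graph on all listed sets, over all $i$. Add an arc of length $\omega(S)$ from $Y$ to $Y\cup S$ whenever both sets are listed and $S$ is a dense block disjoint from $Y$. This graph is acyclic and has out-degree $k^{O(s)}$. Each path from $\emptyset$ to $R$ gives a partition into dense blocks, and each such partition arises from a path. We compute a shortest path. ∎

**Proof of Theorem 3.** By Lemma 19, it suffices to solve one sparse pair $(R,t)$ in time $5^{k/4+o(k)}$.

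We first find an ordering by iterative compression. The *disagreement* of a partition into blocks is the number of adjacent pairs in different blocks plus the number of nonadjacent pairs in a common block. It is a sum of block weights: each block pays for its nonadjacent pairs and for half of the edges leaving it. A partition of minimum disagreement with as many blocks as possible has only dense blocks, since otherwise an atom could be split off at no cost.

List the atoms arbitrarily, and let $R_j$ be the union of the first $j$. Suppose that we have a partition of $R_{j-1}$ with disagreement at most $k$. Add the next atom as its own block. Lemma 20 gives an ordering of $R_j$ of width at most $k/2+o(k)$. Lemma 21 then gives a partition of $R_j$ of minimum disagreement.

If this minimum exceeds $k$, we return $g(R,t)=\infty$. This is correct: a good $t$-repair modifies every pair counted in the disagreement of its parts, and restricting a partition to $R_j$ does not increase its disagreement.

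Otherwise we reach an ordering of $R$ of width at most $k/2+o(k)$. Apply Lemma 21 once more, with
$$\omega(S)=\mathrm{opt}(S,t-1)+\tfrac12\,\mathrm{cr}_t(S,R\setminus S).$$
These weights can be computed by brute force in time $k^{O(s^2)}=2^{o(k)}$. We return the minimum weight as $g(R,t)$. A partition of finite weight glues to a $t$-repair of that cost, so $g(R,t)\ge\mathrm{opt}(R,t)$. The parts of a good $t$-repair form a partition whose weight is at most its cost. So the pair is solved.

We used Lemma 21 at most $2k+1$ times, each in time $5^{k/4+o(k)}$. Finally, $5^{1/4}<1.496$. ∎

### 5.3 Reduction to 3-SAT

**Proof of Theorem 4.** By Lemma 19, it suffices to solve a sparse pair $(R,t)$ using $k+1$ formulas with $s^{O(1)}k$ clauses each.

Contract the atoms in $G_t[R]$. The resulting graph has maximum degree at most $2s^3$. Call two vertices of $R$ *near* if their atoms are at distance at most two in this graph. The set $N_x$ of vertices near $x$, including $x$, has size $s^{O(1)}$.

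By Lemma 18(1), the part containing $x$ in a good $t$-repair lies in $N_x$. So all pairs that are not near have value $t$. Apply Lemma 6 inside each part. This does not increase the cost, and afterwards each near pair $xy$ has its value in $\{t\}\cup\Lambda(N_x)$. This list has $s^{O(1)}$ entries.

We therefore fix the value $t$ on all pairs that are not near, and we compute their cost directly. If this violates a threshold, we return $\infty$. Otherwise we build a circuit whose input selects, for each near pair, a listed value that is at most $t$ and respects the thresholds. The circuit checks two conditions.

- Every triangle with at least two near pairs is ultrametric. There are $s^{O(1)}k$ such triangles. Every other triangle has two edges of the largest value $t$.
- The total number of modified pairs is at most a given budget $b$.

Since $N$ bits can be summed with $O(N)$ gates, the circuit has $s^{O(1)}k$ gates. It translates into an equisatisfiable 3-CNF formula with $s^{O(1)}k$ clauses. Let $g(R,t)$ be the least $b\in\{0,\dots,k\}$ for which the formula is satisfiable, or $\infty$ if there is none. Each satisfying assignment describes a $t$-repair of cost at most $b$. Each good $t$-repair of cost $b$ yields a satisfying assignment. So the pair is solved.

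For the last statement of the theorem, let the formulas have at most $s^ak$ clauses, where $a\ge1$ is a constant. Take $s=\lceil(\log k)^{1/(4a)}\rceil$. Then $T(s^ak)=2^{O(k/\log^{1/4}k)}$, and the claimed bound holds with $c=1/(5a)$. ∎

## 6 Conclusion and open questions

Arbitrary distance values and thresholds do not increase the best known number of points in a kernel beyond that for Cluster Editing. For CUVD, the exponent 2 in the kernel size is optimal unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Three questions remain open.

- **Fewer than $2k$ points.** We have not shown that the constant 2 is optimal. Is there a kernel with $(2-\varepsilon)k$ points for CUVD?
- **The logarithmic factor.** Does CUVD admit a kernel with $O(k^2)$ bits? Note also that Theorem 2 uses thresholds, and so does not apply to UVD.
- **A lossless transfer from 3-SAT.** Theorem 4 turns a saving of $\sqrt{\log m}$ in the exponent into a saving of $\log^ck$ for a small $c$. Can the full saving be preserved for CUVD?
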